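\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\D{{\cal D}}
\def\eps{\varepsilon}
\DeclareMathOperator{\ord}{ord}

\title{An Arithmetic Lower Bound for the Degree \\ of the Difference of Two Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
If two coprime complex polynomials of degree $n$ have $v$ distinct roots in all, then
their difference has degree at least $n-v+1$. Zannier showed that this bound is attained
for every admissible pattern of multiplicities. We prove that a much stronger bound holds
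over $\Q$. If the number of different multiplicities is at least a fixed fraction of
$v$, then the degree of the difference is at least $n-v+v/(\log n)^{O(1)}$. The
additional term is optimal up to the logarithmic factor, and the result is uniform over
number fields of bounded degree.

Thus, in a weighted plane tree defined over $\Q$, either the number of vertices is
polylogarithmic in the total weight, or almost all vertices share their degree with many
others. We also show that asymptotically more than $69\%$ of all passports carry no
Davenport--Zannier pair over $\Q$.
\end{abstract}


\section{Introduction}

Fix two partitions $\alpha=(\alpha_1,\ldots,\alpha_p)$ and
$\beta=(\beta_1,\ldots,\beta_q)$ of an integer $n$, and consider coprime polynomials
\begin{equation}\label{PQ}
P=c_P\prod_{i=1}^p(x-a_i)^{\alpha_i},\qquad Q=c_Q\prod_{j=1}^q(x-b_j)^{\beta_j},
\end{equation}
where the $a_i$ and $b_j$ are pairwise distinct. The pair $(\alpha,\beta)$ is the
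{\em passport}\/ of $(P,Q)$. We put $v=p+q$. By a {\em root}\/ we always mean one of the
$v$ numbers $a_i,b_j$, counted once.

\begin{definition}[Defect]\rm
The {\em defect}\/ of $(P,Q)$ is $\Delta=\deg(P-Q)-(n+1-v)$. A pair with $\Delta=0$ is a
{\em Davenport--Zannier pair}, or {\em DZ-pair}.
\end{definition}

One always has $0\le\Delta\le v-1$. Zannier \cite{Za95} proved that over $\C$ the value
$\Delta=0$ occurs for every passport whose parts have no common divisor and which
satisfies $v\le n+1$. For Diophantine applications, however, the coefficients have to be
rational. Pakovich and Zvonkin \cite{PZ1,PZ2} identified DZ-pairs with weighted bicolored
plane trees. They classified the {\em unitrees}, which are the trees determined by their
passports, and computed the corresponding pairs, all of which are defined over $\Q$.

Their work gives a sufficient condition for rationality. A necessary condition is harder
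to obtain. A passport usually carries a huge number of trees, and each of them has to be
excluded. If a positive defect is allowed, one has to exclude the rational points of a
variety of dimension $\Delta$.

\medskip
{\bf Our main result is a lower bound for the defect which applies to every passport
and depends only on how many roots have small algebraic degree.}

\begin{theorem}[Arithmetic lower bound]\label{main}
For every $\theta>0$ and $d\ge1$ there is an effective constant $C=C(\theta,d)$ with the
following property. Let $P,Q\in\C[x]$ be as in \eqref{PQ}, and suppose that at least
$\theta v$ roots are algebraic numbers of degree at most $d$. Then
$$
\deg(P-Q)\ \ge\ n-v+\frac{v}{(\log_2 4n)^{C}}\,.
$$
\end{theorem}

Denote by $w$ the number of different parts of $\alpha$ plus the number of different
parts of $\beta$.

\begin{corollary}[Minimum degree over a number field]\label{cor}
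For every $\theta>0$ and $d\ge1$ there is a constant $C$ such that, if $w\ge\theta v$ and
$P,Q$ have coefficients in a number field of degree at most $d$, then
$$
\frac{v}{(\log_2 4n)^{C}}\ \le\ \Delta+1\ \le\ v .
$$
\end{corollary}

For all such passports this determines the gap between the minimum degrees over $\Q$ and
over $\C$ up to a power of $\log n$. Taking $\Delta=0$, we see that
{\em in any sequence of weighted trees defined over\/ $\Q$ for which
$\log v/\log\log n\to\infty$, the number of different vertex degrees is $o(v)$}. Heavy
repetition of degrees is visible in all the large unitrees of \cite{PZ1}. It is in fact
forced by rationality alone.

Theorem \ref{main} also applies to every Shabat polynomial of degree $n$, where $v=n+1$.
In any normalization, only $o(n)$ vertices of its tree can be algebraic numbers of
bounded degree.

The logarithmic factor cannot be removed.

\begin{example}[Belyi \cite{Be}]\label{belyi}\rm
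Let $P/Q=\prod_{i=0}^{N}(x-i)^{(-1)^i\binom Ni}$. Its logarithmic derivative is
$\pm N!/\prod(x-i)$. Hence $(P,Q)$ is a DZ-pair with rational roots, with $n=2^{N-1}$ and
$v=\log_2 4n$.
\end{example}

For DZ-pairs the method gives two more precise statements. The first shows that
Example~\ref{belyi} is not far from extremal.

\begin{theorem}[DZ-pairs with rational roots]\label{split}
If all roots of a DZ-pair of degree $n\ge3$ are rational, then
$v=O\big((\log n)^2\log\log n\big)$. In particular, this holds for every DZ-pair over\/
$\Q$ in which neither $\alpha$ nor $\beta$ has a repeated part.
\end{theorem}

In a uniformly random passport the ratio $w/v$ tends slowly to zero, so
Corollary~\ref{cor} does not apply. The second statement concerns this case.

\begin{theorem}[Random passports]\label{random}
Among all pairs of partitions of $n$, the proportion of those which carry a DZ-pair
over\/ $\C$ but none over\/ $\Q$ is at least $\log 2-o(1)$, where $\log2=0.693\ldots$
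\end{theorem}

These results do not decide whether the bound for $A^3-B^2$ is attained over $\Q$ in
infinitely many degrees. There $w=2$, and the question remains open.

The proofs are $\ell$-adic. Sections \ref{sec:prelim} and \ref{sec:free} contain the
tools. Theorem \ref{main} and its corollary are proved in Sects.~\ref{sec:prop}
and~\ref{sec:main}, and Theorems \ref{split} and \ref{random} in Sect.~\ref{sec:DZ}. In
Sect.~\ref{sec:95}, which is independent of the rest, we explain a rational DZ-pair left
unexplained in \cite{PZ2}.


\section{Preliminaries}\label{sec:prelim}

\subsection{Earlier work}

The problem goes back to Birch, Chowla, Hall and Schinzel \cite{BCHS}, who considered
$A^3-B^2$ with $\deg A=2k$. Davenport \cite{Da} proved the lower bound $k+1$, and
Stothers \cite{St} showed that it is sharp over $\C$. Rational extremal examples are
known for $k\le5$, see \cite{El}. Beukers and Stewart \cite{BS} found rational examples
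for other exponents.

Reduction modulo a prime has been applied to this subject before. Zannier \cite{Za01}
gave a criterion for good reduction in terms of partial sums of the multiplicities.
Zapponi \cite{Zap1,Zap2} and Kochetkov \cite{Ko} obtained lower bounds for the fields of
definition of certain trees from ramification at a prime adapted to the passport. Our
Proposition~\ref{prime} is in the same spirit. Theorem~\ref{main} uses only the prime
$2$, so it has to allow for arbitrarily bad reduction. We know of no earlier lower bound
for the defect over $\Q$ which grows with $v$.

The functions $h$ and $\eta$ introduced below are versions of the different function of
Cohen, Temkin and Trushin \cite{CTT}; compare also Henrio's Hurwitz trees \cite{He}. The
relations between their slopes are local Riemann--Hurwitz formulas. The fact that many
elements of a local field must cluster is used much as in Bombieri and Zannier
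\cite{BZ}. We prove everything that we need about these objects.

Here is the idea. A large set of rational roots spans a deep, richly branched $2$-adic
tree. Each branching pushes $\eta$ upwards. But $\eta$ is bounded by the valuation of a
local degree, and hence by the logarithm of the number of nearby roots. The excess must
be absorbed by large clusters of irrational roots, and new clusters are needed at each of
many scales.

\subsection{Discs}

Let $\ell$ be a prime, and let $\ord$ be the valuation on $\overline{\Q}_\ell$ with
$\ord\ell=1$. A {\em disc of depth}\/ $s\in\R$ is a set
$D=D(a,s)=\{x:\ord(x-a)\ge s\}$. It is the disjoint union of its {\em classes}\/
$\{x:\ord(x-b)>s\}$, $b\in D$. There are infinitely many classes when $s\in\Q$. The Gauss
valuation $\ord_D$ on rational functions is determined by
$\ord_D(x-z)=\min(s,\ord(a-z))$.

For a rational function $\varphi$ and a set $X$, let $\varphi[X]$ be the number of zeros
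minus the number of poles of $\varphi$ in $X$, with multiplicities. The function
$s\mapsto\ord_{D(a,s)}\varphi$ is continuous and piecewise linear, with slope
$\varphi[D(a,s)]$. For non-constant $\varphi$ put
$$
\lambda_\varphi(D)=\ord_D(\varphi'/\varphi)+s .
$$

\begin{lemma}[Logarithmic derivative]\label{logder}
We have $0\le\lambda_\varphi(D)\le\ord\varphi[X]$ whenever $X$ is a class of $D$, or
$X=D$.
\end{lemma}

\paragraph{Proof.} The function $\varphi'/\varphi$ is an integer combination of
fractions $1/(x-z)$, which gives the first inequality. Let $X$ be the class of $b$. On a
circle $\ord(x-b)=s'$ with $s'$ slightly greater than $s$, the Laurent series of
$(x-b)\varphi'/\varphi$ has constant term $\varphi[X]$. Hence
$\lambda_\varphi(D(b,s'))\le\ord\varphi[X]$, and we let $s'\to s$. Finally, $\varphi[D]$
is the sum of the numbers $\varphi[X]$ over the classes. \hfill$\Box$

\subsection{The functions $h$ and $\eta$}

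If $c_P\ne c_Q$, then $\Delta=v-1$ and there is nothing to prove. So let
$P,Q\in\overline{\Q}_\ell[x]$ be monic. Put $f=P/Q$, and let $F$ be the monic polynomial
with a simple zero at each root. Since $f-1$ vanishes at infinity to the order
$n-\deg(P-Q)$, we have
$$
f'/f=W/F,\qquad \deg W=\Delta,\qquad \gcd(W,F)=1 .
$$
Fix a number $H\ge\max(2,\log_\ell n)$. A non-zero integer of absolute value at most $n$
has valuation at most $H$.

\begin{definition}[Level]\rm
The {\em level}\/ of a disc $D$ is $h(D)=\lambda_f(D)\ge0$. A disc or a class is
{\em occupied}\/ if it contains a root, and {\em free}\/ if it contains no zero of $W$.
\end{definition}

As a function of the depth, $h$ has slope $1+W[D]-F[D]$. Since $|f[X]|\le n$,
Lemma~\ref{logder} shows that
\begin{equation}\label{balanced}
h(D)>H\quad\Longrightarrow\quad f[X]=0\ \text{ for $X=D$ and for all classes $X$ of $D$.}
\end{equation}
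In particular, such an $X$ cannot contain exactly one root.

Given a constant $c\ne0$, put $g=f/c-1$ and $\eta=\lambda_g$. We say that $c$ is
{\em adapted}\/ to $D$ if $\ord_D(f/c)=0$ and $\eta(D)\le H$. Since
$g'=(f/c)\cdot f'/f$, the first of these conditions gives
\begin{equation}\label{eta}
\eta(D)=h(D)-\ord_D g .
\end{equation}

\begin{lemma}[Adapted constants]\label{adapted}
Every disc of rational depth has an adapted constant. An adapted constant remains adapted
along any path in the tree of discs on which $h$ is non-increasing and greater than $H$.
\end{lemma}

\paragraph{Proof.} Take $c=f(b)$ with $b$ in an unoccupied class $X$ of $D$. Then
$\ord_D(f/c)=0$. Moreover $1\le g[X]\le n$, so that $\eta(D)\le H$.

Along the path, $\ord_D f$ is constant by \eqref{balanced}. Wherever $\eta>H$,
Lemma~\ref{logder} forces all slopes of $\ord_D g$ to vanish, so $\eta$ is non-increasing
there by \eqref{eta}. Hence $\eta$ never exceeds $H$. \hfill$\Box$

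\bigskip

Finally, fix a finite extension $K$ of $\Q_\ell$, with value group $\frac1e\Z$ and with
$\kappa$ elements in its residue field. Roots lying in $K$ are called {\em $K$-roots}.
At most $\kappa$ classes of any disc meet $K$. Implied constants may depend on $K$.

\begin{lemma}[Capacity of a disc]\label{capacity}
A free disc of level $\tau$ contains at most $\kappa(e\tau+1)$ $K$-roots.
\end{lemma}

\paragraph{Proof.} Suppose that there are at least two, and let $D_1$ be the smallest
disc containing them. Its depth $s_1$ lies in $\frac1e\Z$, and $h(D_1)\le\tau$. If a
class of $D_1$ contains $k$ of the $K$-roots, they lie in one disc of depth $s_1+1/e$. On
the way to this disc $h$ falls by at least $(k-1)/e$. Since $h\ge0$, we get
$k\le e\tau+1$. \hfill$\Box$


\section{Free discs}\label{sec:free}

In this section $U$ is a free disc containing $S\ge1$ roots, $h(U)>H$, and $c$ is adapted
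to $U$.

On the path from $U$ to a root, the level falls at the rate $\nu(D)=F[D]-1$. By
\eqref{balanced}, this rate is positive as long as $h>H$, and the level eventually
becomes at most $H$. So, for $H<\tau\le h(U)$, the occupied discs of level $\tau$ in $U$
form a disjoint family $\D(\tau)$ which covers all $S$ roots. The constant $c$ is adapted
to all these discs. By \eqref{eta}, the slope of $\eta$ with respect to the depth is
$$
\delta(D)=1-F[D]-g[D].
$$
We define $\delta$ for a class by the same formula. Put
$$
L(\tau)=\#\D(\tau),\qquad \Phi(\tau)=\sum_{D\in\D(\tau)}\delta(D),\qquad
E(\tau)=\sum_{D\in\D(\tau)}\nu(D)\,\eta(D),
$$
and let $L_K(\tau)$ be the number of members of $\D(\tau)$ containing a $K$-root. If $D$
has $k(D)$ occupied classes, put
$$
J(\tau)=\sum_{h(D)>\tau}(k(D)-1)\,\eta(D).
$$
The sum runs over occupied discs in $U$, and only finitely many terms are non-zero.

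\begin{lemma}[Balance law]\label{balance}
For $H<\tau<\tau'\le h(U)$ we have
\begin{gather}
\Phi(\tau)-\Phi(\tau')\ \ge\ L(\tau)-L(\tau')\ \ge\ L_K(\tau)-L_K(\tau')\ \ge\ 0,
\label{mono}\\
\int_\tau^{\tau'}\Phi=(E+J)(\tau)-(E+J)(\tau'),\qquad
\left|\int_\tau^{\tau'}\Phi\,\right|\le SH. \label{integral}
\end{gather}
\end{lemma}

\paragraph{Proof.} Let the level decrease past a disc $D$ with occupied classes
$X_1,\ldots,X_k$. The function $g$ has no poles in the other classes, so
$\sum g[X_i]\le g[D]$. Hence
$$
\sum\delta(X_i)\ge\delta(D)+k-1,\qquad \sum\nu(X_i)=\nu(D)-(k-1).
$$
The first relation gives the first inequality in \eqref{mono}. The other two hold because
neither $L_K$ nor $L-L_K$ can drop as the level decreases.

The second relation shows that $E+J$ is continuous. It also shows that $E+J$ is a
combination of values of $\eta$ with non-negative coefficients whose sum is $S-1$. Thus
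$0\le E+J\le SH$. Away from finitely many levels, $d\eta/d\tau=-\delta/\nu$ on each
member of $\D(\tau)$, so that $(E+J)'=-\Phi$. \hfill$\Box$

\bigskip

The lemma applies equally to any occupied disc $D\subseteq U$ of level greater than $H$
in place of $U$. In this case $\Phi\ge\delta(D)$ at all levels, and \eqref{integral}
gives
\begin{equation}\label{absorb}
\delta(D)\le\frac{H\,F[D]}{h(D)-H}\,.
\end{equation}
In words, $\eta$ can increase at a high level only on a disc containing many roots.

\begin{lemma}[A better bound for $\eta$]\label{better}
Let $D\subset D^+\subseteq U$ be occupied discs with $h(D)\ge2H$ and
$h(D^+)\ge h(D)+2H$. Then $\eta(D)\le\log_\ell(2F[D^+])$.
\end{lemma}

\paragraph{Proof.} From $D^+$ to $D$ the level falls by at least $2H$, while $\eta$
changes by at most $H$. By \eqref{eta}, some disc $D^*$ on this path has $g[D^*]<0$. Take
the smallest one. Below it the valuation of $g$ does not decrease, so
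$\eta(D)\le\eta(D^*)$. By \eqref{absorb},
$$
0<-g[D^*]=\delta(D^*)+F[D^*]-1<2F[D^*].
$$
Lemma~\ref{logder} now gives $\eta(D^*)\le\ord g[D^*]\le\log_\ell(2F[D^+])$.
\hfill$\Box$

\begin{lemma}[Few discs meet $K$]\label{few}
For $2H\le\tau\le h(U)$ we have $L_K(\tau)\le\kappa\,(1+eH+2SH/\tau)$.
\end{lemma}

\paragraph{Proof.} We may assume $L_K(\tau)>\kappa$. Let $D_1$, of depth $s_1$, be the
smallest disc containing the $K$-roots in $U$. One of its classes contains $K$-roots from
$k\ge L_K(\tau)/\kappa>1$ different members of $\D(\tau)$. Let $a$ be one of these roots.
Each disc $D=D(a,s)$ with $s_1<s\le s_1+1/e$ contains all these $k$ members.

Apply Lemma~\ref{balance} to $D$. Its function $\Phi$ is at least $\delta(D)+k-1$ on the
interval $(\tau/2,\tau)$, whence $\delta(D)\le1-k+2SH/\tau$. Now $\delta$ is the slope of
$\eta$, and along our segment of length $1/e$ the function $\eta$ cannot fall by more
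than $H$. Therefore $k-1-2SH/\tau\le eH$. \hfill$\Box$


\section{The proportion of $K$-roots in a free disc}\label{sec:prop}

\begin{proposition}[$K$-roots are sparse]\label{sparse}
For every $\theta>0$ there is a constant $C=C(\theta,K)$ such that a free disc containing
$S\ge H^{C}$ roots contains at most $\theta S$ $K$-roots.
\end{proposition}

\paragraph{Proof.} Put $\gamma=(\log2)/(8\kappa e)$. The statement is trivial for
$\theta=1$. We show that if it holds for some $\theta\le1$, then it holds for
$\theta'=\theta-\gamma\theta^2/6$. This is enough, since the iterates tend to zero.

Let $U$ be a free disc with $S\ge H^{C'}$ roots, of which $r>\theta'S\ge\theta S/2$ lie
in $K$. We shall reach a contradiction when $C'$ is large in terms of $\theta$ and $K$.
Note that $S\ge2^{C'}$ and $H\le S^{1/C'}$. The symbol $o(\cdot)$ refers to
$C'\to\infty$.

After a slight enlargement, $U$ has rational depth, and we choose an adapted constant. By
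Lemma~\ref{capacity}, $h(U)\gg\theta S$, so all the levels used below lie between $2H$
and $h(U)$. Put
$$
\eps=\gamma\theta/8,\qquad \tau_0=S^{\eps},\qquad \tau_1=S^{1/2}.
$$

{\em Step 1: the $K$-roots make $E(\tau_0)$ large.} By \eqref{integral}, there is a level
$\tau_2\in[S^{2/3},2S^{2/3}]$ with $\Phi(\tau_2)\ge-HS^{1/3}$. By Lemma~\ref{few},
$L_K(\tau_2)=O(HS^{1/3})$. Hence, for $\tau_0\le\tau\le\tau_1$, inequality \eqref{mono}
and Lemma~\ref{capacity} give
$$
\Phi(\tau)\ \ge\ L_K(\tau)-O(HS^{1/3})\ \ge\ \frac{r}{2\kappa e\tau}-O(HS^{1/3}).
$$
Since $\eps<1/4$, it follows that
$\int_{\tau_0}^{\tau_1}\Phi\ge\gamma r\log_2S-O(S)$.

Next, there is a level in $(\tau_0/2,\tau_0)$ at which $\Phi\le2SH/\tau_0$. Comparing it
with $\tau_2$ by means of \eqref{mono}, we obtain
$L(\tau_0)-L(\tau_1)=O(SH/\tau_0)$. Consequently
$J(\tau_0)-J(\tau_1)=O(SH^2/\tau_0)=O(S)$. As $E(\tau_1)\ge0$, formula \eqref{integral}
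yields
\begin{equation}\label{lower}
E(\tau_0)\ \ge\ \gamma r\log_2S-O(S).
\end{equation}

{\em Step 2: many roots lie in heavy discs.} Call a member of $\D(2\tau_0)$ {\em heavy}\/
if it contains more than $\tau_0^2$ roots. Let $M$ be the total number of roots in heavy
discs. By Lemma~\ref{better},
$$
E(\tau_0)\ \le\sum_{D\in\D(2\tau_0)}F[D]\,\log_2(2F[D])\ \le\ (2\eps S+M)\log_2S+S .
$$
Together with \eqref{lower}, this gives
$M\ge\gamma r-2\eps S-o(S)\ge\gamma\theta S/5$.

{\em Step 3: counting the $K$-roots again.} There are three kinds of discs in
$\D(2\tau_0)$.
\begin{itemize}
\item The heavy discs number at most $S/\tau_0^2$. By Lemma~\ref{capacity}, they contain
      $O(S/\tau_0)=o(S)$ $K$-roots.
\item By Lemma~\ref{few}, the discs with fewer than $\tau_0^{1/2}$ roots contain at most
      $\tau_0^{1/2}L_K(2\tau_0)=o(S)$ $K$-roots.
\item Each remaining disc has at least $S^{\eps/2}\ge H^{C(\theta,K)}$ roots. By the
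      induction hypothesis, these discs contain at most $\theta(S-M)$ $K$-roots.
\end{itemize}
Thus $r\le(\theta-\gamma\theta^2/5+o(1))S<\theta'S$, a contradiction. \hfill$\Box$


\section{Pairs with a positive defect}\label{sec:main}

\subsection{Branches}

If $\Delta=0$, all roots lie in one free disc. Suppose now that $\Delta\ge1$. Given a
root, take the smallest disc containing both this root and a zero of $W$. The class of
the root in this disc is free. We call this class a {\em branch}, and say that it is
{\em attached}\/ to the disc. The branches are disjoint, and the roots of each branch
are exactly the roots in some free disc.

\begin{proposition}[Few branches meet $K$]\label{branches}
The number of branches containing a $K$-root is $O(H\sqrt{\Delta v})$.
\end{proposition}

\paragraph{Proof.} Sort the discs which are not free according to the set of zeros of $W$
that they contain. These sets are nested or disjoint, so there are fewer than $2\Delta$
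of them. The discs with a given set form a chain $D(a,s)$, $s\in I$, where $W(a)=0$ and
$I$ is an interval.

Fix a chain. Let $V$ be the number of roots in the branches attached to it, and consider
the depths at which a branch with a $K$-root is attached. At each such depth there are at
most $\kappa$ branches with a $K$-root. These depths have the form $\ord(x-a)$ with
$x\in K$. If $\ord(x-a)<\ord(x'-a)$, then $\ord(x-a)=\ord(x-x')$. Hence all of them,
except possibly the largest, lie in $\frac1e\Z$. We discard the largest and call the
others {\em marked}. We claim that there are $O(H+\sqrt{VH})$ marked depths.

Along the chain $W[D]$ is constant. So $h$ is a convex function of $s$, and its slope
increases by at least $1$ at each marked depth. Split $I$ into two intervals on which $h$
is monotone. Let $t_1,\ldots,t_T$ be the marked depths in one of them, numbered starting
from the end where $h$ is lower. We may assume that $T\ge8eH$.

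The level at $t_i$ is at least $(i-2)/e$. Hence $h\ge T/(4e)\ge2H$ on the segment $I'$
between $t_{\lceil T/2\rceil}$ and $t_T$. Choose a constant adapted to $D(a,t_T)$. By
Lemma~\ref{adapted}, it is adapted along $I'$, and also just inside each branch $X$
attached there. Thus $0\le\eta\le H$ on $I'$, and \eqref{absorb} gives
$$
\delta(X)\le8eH\,F[X]/T .
$$

On $I'$, the slope of $\eta$ with respect to $s$ equals $1+W[D]-F[D]-g[D]$. When $s$
passes a disc of the chain, each class $X$ not containing $a$ changes this slope by
$F[X]+g[X]$. This number is non-negative if $X$ is unoccupied, and equals $1-\delta(X)$
if $X$ is a branch.

The gaps between marked depths have length at least $1/e$. Hence the leftmost gap in $I'$
has a point where the slope of $\eta$ is at least $-eH$, and the rightmost gap has a
point where it is at most $eH$. At least $T/2-2$ branches are attached between these two
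points. Therefore
$$
T/2-2-8eHV/T\ \le\ 2eH,
$$
so $T=O(H+\sqrt{VH})$, as claimed.

It remains to sum over the chains. The numbers $V$ add up to $v$, and $\Delta<v$, so the
Cauchy--Schwarz inequality finishes the proof. \hfill$\Box$

\subsection{Proof of Theorem \ref{main}}

Embed the field generated by the roots into $\overline{\Q}_2$. The field $\Q_2$ has only
finitely many extensions of degree at most $d$. Let $K$ be their compositum. Then there
are at least $\theta v$ $K$-roots. Take $H=\log_24n$, and let $C_0=C(\theta/2,K)$ be the
constant of Proposition~\ref{sparse}.

If $\Delta=0$, that proposition gives $v<H^{C_0}$, which is what we need. If
$\Delta\ge1$, the branches with at least $H^{C_0}$ roots together contain at most
$\theta v/2$ $K$-roots. The remaining $K$-roots lie in smaller branches, so
Proposition~\ref{branches} gives
$$
\theta v/2\ \ll\ H^{C_0+1}\sqrt{\Delta v}\,.
$$
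Thus $\Delta\gg\theta^2v/H^{2C_0+2}$. Since $H\ge2$, the constant factor can be absorbed
in the exponent. Finally, $\deg(P-Q)=n-v+\Delta+1$. \hfill$\Box$

\subsection{Proof of Corollary \ref{cor}}

Of the $w$ different multiplicities, fewer than $\theta v/2$ are repeated more than
$2/\theta$ times. The Galois group of the field of coefficients permutes the roots of $P$
with a given multiplicity, and likewise for $Q$. Hence at least $\theta v/2$ roots have
degree at most $2d/\theta$ over $\Q$, and Theorem~\ref{main} applies. \hfill$\Box$


\section{Sharper results for DZ-pairs}\label{sec:DZ}

Let $\Delta=0$, so that every disc is free. Take $c=1$, and let $U$ be a very large disc.
Its level is as high as we wish. The function $g=f-1$ has a zero of order $v-1\le n$ at
infinity, so
$$
\eta(U)=\ord(v-1)\le H,\qquad \delta(U)=0 .
$$
Thus $c=1$ is adapted to $U$, and \eqref{mono} gives
\begin{equation}\label{flux}
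\Phi(\tau)\ge L(\tau)-1\qquad(\tau>H).
\end{equation}

\subsection{Proof of Theorem \ref{split}}

Take $K=\Q_2$, $H=\log_24n$ and $H_1=\log_22v$. By Lemma~\ref{better}, $\eta\le H_1$ on
all occupied discs of level at least $2H$. At these levels the bound in \eqref{integral}
therefore improves to $vH_1$. Together with \eqref{flux}, this gives
$L(\tau)\le1+2vH_1/\tau$ for $\tau\ge4H$.

Put $\tau_0=4H+H_1^2$. We may assume that $v>\tau_0$. Then $J(\tau_0)\le2v$. By
Lemmas~\ref{capacity} and~\ref{better}, $E(\tau_0)\le v\log_2\tau_0+O(v)$. Hence
\begin{equation}\label{upperL}
\int_{\tau_0}^vL(\tau)\,d\tau\ \le\ v\log_2\tau_0+O(v).
\end{equation}

Let us bound this integral from below. We have $L(\tau)=\sum_x1/N_x(\tau)$, where $x$
runs over the roots and $N_x(\tau)$ is the number of roots in the member of $\D(\tau)$
containing $x$. Put $N_0=2\tau_0+2$. Follow the path towards $x$ from level $v$, and let
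$t_x$ be the length of the part on which the discs contain more than $N_0$ roots. By
Lemma~\ref{capacity}, this part lies above level $\tau_0$. On it $|d\tau|=(N_x-1)\,ds$.
So the integral is at least $(1-1/N_0)\sum_xt_x$.

A disc of depth $s$ contains at most $2^{t+1}$ discs of depth $s+t$ which meet $\Q_2$.
Hence at most $2^{t+1}L(v)N_0$ roots have $t_x<t$, and integration over $t$ gives
$$
\sum_xt_x\ \ge\ v\log_2\frac{v}{L(v)N_0}-O(v).
$$
Here $L(v)=O(H_1)$ and $N_0>H_1$. Comparing with \eqref{upperL}, we get
$v\ll\tau_0^2H_1\ll H^2H_1+H_1^5$. It follows that $v\ll H^2\log H$. \hfill$\Box$

\subsection{Primes dividing $v-1$}

\begin{proposition}[A large prime factor]\label{prime}
Let $(P,Q)$ be a DZ-pair, and let $\ell>\sqrt{2v}$ be a prime dividing $v-1$. Then at
most $\ell\,(2H+1)$ roots are rational, where $H=\max(2,\log_\ell n)$.
\end{proposition}

\paragraph{Proof.} Let $D$ be the smallest $\ell$-adic disc containing all the roots. By
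Lemma~\ref{capacity}, it suffices to show that $h(D)\le2H$. Suppose the contrary.

By \eqref{flux}, $\eta$ does not decrease between $U$ and $D$, so
$\eta(D)\ge\ord(v-1)\ge1$. Again by \eqref{flux}, some occupied class of $D$ has
$\delta\ge1$. A disc $D'$ just inside this class has $\eta(D')>1$ and $h(D')>2H$. By
\eqref{absorb},
$$
0<-g[D']=\delta(D')+F[D']-1<2v<\ell^2 .
$$
Hence $\ord g[D']\le1$, which contradicts Lemma~\ref{logder}. \hfill$\Box$

\subsection{Proof of Theorem \ref{random}}

We use two classical facts about a uniformly random partition of $n$. Put
$\sigma=\sqrt{6n}/\pi$.
\begin{enumerate}
\item The probability of having exactly $k=\sigma(\log\sigma+t)$ parts is asymptotic to
      $\sigma^{-1}\exp(-t-\exp(-t))$, uniformly for bounded $t$ \cite{ACG,Sz}.
\item The multiplicities of $1,2,\ldots$ are distributed as independent geometric
      variables with ratios $\exp(-i/\sigma)$, conditioned on an event of probability
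      $\gg n^{-3/4}$ \cite{Fr}.
\end{enumerate}

By the second fact and Chernoff's inequality, almost every $\alpha$ has $\gg\sqrt n$
unrepeated parts. In a pair defined over $\Q$, each of them gives a rational root. Almost
every passport also has a part equal to $1$ and satisfies $v=O(\sqrt n\log n)$, so it
carries a DZ-pair over $\C$ by \cite{Za95}.

Fix a small $\eps>0$. For such a passport and large $n$, Proposition~\ref{prime} excludes
a rational DZ-pair as soon as $v-1$ has a prime factor
$\ell\in[n^{1/4+\eps},n^{1/2-\eps}]$. A positive integer of size $O(\sqrt n\log n)$ has
at most one such factor. By Mertens' theorem, in any interval of length $\asymp\sqrt n$
in this range, the proportion of integers having one is
$$
\sum_\ell\frac1\ell+o(1)\ =\ \log\frac{1/2-\eps}{1/4+\eps}+o(1).
$$
Now fix $\beta$ and let $\alpha$ vary. By the first fact, $v-1=p+q-1$ has such a factor
with the same limiting probability. It remains to let $\eps\to0$. \hfill$\Box$


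\section{A supplement: the passport $(9^5,5^9)$}\label{sec:95}

When multiplicities are heavily repeated, rational DZ-pairs may exist for reasons which
are hard to see on the tree. Beukers and Stewart \cite{BS} found one with the passport
$(9^5,5^9)$, and it is pointed out in \cite{PZ2} that no known Galois invariant accounts
for it. We observe that it belongs to an infinite series. Let $D_k$ be the Dickson
polynomial, defined by $D_k(z+a/z)=z^k+(a/z)^k$.

\begin{proposition}[A series with exponents $2t-1$ and $t$]
Let $t\ge3$ be odd, and put $s=2t-1$, $a=-2t(t-1)$, $b=2t\,a^{(t-1)/2}$,
$$
A=D_t+b,\qquad B=D_s+\frac st\,b\,D_{t-1}.
$$
Then $(A^s,B^t)$ is a DZ-pair over\/ $\Q$ with the passport $(s^t,t^s)$.
\end{proposition}

\paragraph{Proof.} Put $x=z+a/z$ and $\rho=s/t$. Then
$A=z^t(1+bz^{-t}+a^tz^{-2t})$, and therefore
$$
A^{\rho}=z^{s}+\rho b\,z^{t-1}+\rho\Big(a^t+\frac{\rho-1}2\,b^2\Big)z^{-1}+O(z^{-t-1}).
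$$
The coefficient of $z^{-1}$ vanishes by the choice of $a$ and $b$. Hence
$A^\rho-B\sim-\rho ba^{t-1}x^{1-t}$, and $A^s/B^t-1$ vanishes at infinity to the order
$s+t-1$ exactly. Taking the logarithmic derivative, we see that $sA'B-tAB'$ is a non-zero
constant. So $A$ and $B$ are squarefree and coprime, and $\Delta=0$. \hfill$\Box$

\bigskip

For $t=5$ we have $A(2x)/32=x^5+50x^3+500x+500$, which is the polynomial given in
\cite{PZ2}.


\end{document}
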